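\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=2pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\title{Optimal Auction Design for Buyers with Capped Payments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berzack, Oshman and Talgam-Cohen proved that the conclusions of Myerson's theory hold for optimal auctions when buyers' constraints are monotone and \emph{uncapped}. They asked for a theory of capped constraints, such as budgets and return-on-investment (RoI) targets. We give one.

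We summarize a constraint by its \emph{capacity}, the most that a given type can be charged for a given allocation. We then replace ``uncapped'' by a weaker condition, \emph{downsizability}: a buyer who can accept a deal can also accept a smaller deal that leaves them the same surplus. If capacities increase strictly with the valuation, then for every revenue-aligned objective an optimal truthful auction exists, and (degenerate objectives aside) all optimal auctions are monotone and obey a unique payment rule. For profit maximization the same holds for all concave capacities, including fixed budgets. With concave capacities, optimal auctions maximize an ironed virtual welfare. Among constraints with strictly increasing capacity, downsizability is \emph{necessary and sufficient} for monotone auctions to be optimal in every setting. Finally, we characterize an optimal auction for consumer surplus when RoI targets hold in expectation.
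\end{abstract}

\section{Introduction}\label{sec:intro}

A buyer may be unable to take a deal that they would like: they may be barred from overbidding, from risking a loss, or from spending too much. Such constraints remove deviations, so the revelation principle and Myerson's lemma~\cite{Mye81} can fail. Berzack, Oshman and Talgam-Cohen~\cite{BOT26} showed that the conclusions of the classical theory nevertheless hold \emph{at the optimum}. For a seller who weakly prefers higher payments, their main theorem states that some optimal auction is truthful, that optimal auctions are monotone, and that they charge Myerson payments.

That theorem makes two assumptions. Constraints must be \emph{monotone}, meaning that a high type can imitate a low type. They must also be \emph{uncapped}, meaning that a buyer can always be charged the full value of what they receive. The second assumption excludes budgets and return-on-investment (RoI) targets, and removing it is the open problem highlighted in~\cite[Section 6]{BOT26}.

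To see what changes, consider one item and three buyers with values uniform on $[0,1]$, none of whom may pay more than half the value they receive. Give the item to the highest bidder and charge half their bid. Overbidding violates the constraint. A bid $b\le v$ earns $(v-b/2)b^2$, which increases in $b$, so the auction is truthful. It is also revenue-optimal, since it collects half of the highest value. Yet it has no reserve price, and its interim payment is $v^3/2$ rather than Myerson's $2v^3/3$. An unconstrained buyer would overbid in it. With caps, then, even a revenue-maximizing seller relies on the constraints to block deviations.

\paragraph{The general picture.}
Both the allocation rule and the payment rule of Myerson must change. Which parts of the theory survive, for which constraints, and what takes the place of the rest?

\subsection{Our Contributions}

The \emph{capacity} $C(v,\mu)$ of a constraint is the largest expected payment that type $v$ is able and willing to make for a random number of units with distribution $\mu$. We assume that it is continuous and that smaller payments are possible too. The constraint is \emph{downsizable} if the least surplus that must be left to the buyer is a nondecreasing function of the expected number of units. The uncapped monotone (UM) constraints of~\cite{BOT26} have least surplus zero. Budgets and RoI targets are also downsizable; see Table~\ref{tab:examples}.

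\paragraph{A parallel theory to Myerson's for capped constraints.}

\begin{mainthm}[Informal; see Theorem~\ref{thm:main}]\label{mt:1}
Let the constraints be monotone and downsizable, and the seller revenue-aligned. Suppose that capacities increase strictly with the valuation, or that they are concave in the allocation and the seller maximizes profit. Then:
\begin{enumerate}
\item Some optimal auction is truthful.
\item All optimal auctions are monotone.
\item In all optimal auctions, the interim allocation $x$ determines the interim payment:
\[
p(v)=\min_{z\le v}\Big\{C(z,x(z))+\int_{(z,v]}t\,dx(t)\Big\}.
\]
\end{enumerate}
\end{mainthm}

Here truthful means Bayesian incentive compatible. The theorem allows any number of buyers, irregular distributions, different constraints for different buyers, and general feasibility sets and costs. In particular, the optimal payoff depends on the constraints only through their capacities. Restrictions on bids, risk or timing give the seller no further leverage.

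\begin{mainthm}[Informal; see Theorem~\ref{thm:dual}]\label{mt:2}
If capacities are concave in the allocation, these optimal auctions maximize an ironed virtual welfare. The virtual values solve an explicit dual problem, whose value is the optimal payoff.
\end{mainthm}

For UM constraints, the two theorems reduce to the main theorem of~\cite{BOT26} (Remark~\ref{rem:um}). In general the dual solution depends on the whole market, and we do not claim a closed form for it.

\paragraph{The limits of the theory.}
One would like simply to delete the word ``uncapped.'' This is impossible, and downsizability is exactly what has to remain.

\begin{mainthm}[Informal; see Theorem~\ref{thm:nec}]
A monotone constraint with strictly increasing capacity admits a monotone optimal auction in every revenue-aligned setting if and only if it is downsizable.
\end{mainthm}

Nor can strictness be dropped for general objectives. With a fixed budget and a bid constraint, every truthful auction may be suboptimal for welfare (Example~\ref{ex:flat}).

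\paragraph{Consumer-aligned objectives.}
The open problem of~\cite{BOT26} also asks about consumer surplus. For RoI targets and strictly increasing budgets that hold in expectation, we show that the same family of virtual values gives an optimal auction. The dual function is now maximized instead of minimized (Theorem~\ref{thm:cons}).

\subsection{Our Technique: Ironing Lowers Every Type's Rent}

Suppose two equally likely types $z<v$ have allocations $x(z)>x(v)$. The rearrangement used in~\cite{BOT26} swaps the allocations. We average them instead. Type $z$ accepted the larger allocation, so by downsizability they can accept the average with no more surplus than before. Type $v$ can accept it too, by monotonicity. Moreover, $v$ needs no more surplus than before, because imitating $z$ has become less attractive.

Lemma~\ref{lem:iron} carries out this argument for a continuum of types. Its comparison holds type by type, so it needs no identity between revenue and virtual welfare. This matters because the capped payment is not linear in the allocation.

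\subsection{Related Work}

\paragraph{Downward incentive constraints.}
That downward incentive constraints suffice for a single agent goes back to Moore~\cite{Moo84}; see also Celik~\cite{Cel06}, Kr\"ahmer and Strausz~\cite{KS25}, and the downward sufficiency theorems of Yang~\cite{Yan21,Yan26}. Yoon~\cite{Yoo26} treats revenue with many buyers and finitely many types. The closest work to ours is~\cite{BOT26}, whose model of constraints we adopt. None of these results allows for payment caps.

\paragraph{RoI targets and budgets.}
Lv, Bei, Zheng and Wu~\cite{LBZW23} characterize dominant-strategy auctions under a public ex-post RoI target. Our payment formula extends their ``Myerson payment with a rebate'' from RoI to general capacities. They find the optimal auction for one buyer with decreasing marginal revenue, and note that it is unclear how to express the rebate through virtual values. Main Theorem~\ref{mt:2} does so for Bayesian auctions. Zhuang et al.~\cite{ZYW26} study private RoI targets, a two-dimensional model that we do not cover, and Golrezaei, Lobel and Paes Leme~\cite{GLP21} study ex-ante targets. Optimal auctions with budgets alone are well studied~\cite{LR96,Mas00,CG00,PV14}. For finite type spaces with ex-post budgets, Daskalakis, Devanur and Weinberg~\cite{DDW15} describe optimal mechanisms as distributions over virtual welfare maximizers.

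\paragraph{Related techniques.}
Ironing an allocation by resampling types is due to Hartline and Lucier~\cite{HL15}. What we add is its effect on the rents of constrained buyers. Our dual variables are in the spirit of the flows of Cai, Devanur and Weinberg~\cite{CDW16}. Section~\ref{sec:flat} adapts the classical observation that an optimal menu earns more profit from higher types; see Matthews and Moore~\cite{MM87}.

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:rev} treats revenue-aligned objectives, Section~\ref{sec:limits} proves the impossibility results, and Section~\ref{sec:cons} treats consumer-aligned objectives. Section~\ref{sec:concl} lists open questions.

\section{Our Model}\label{sec:model}

\paragraph{Notation.}
Vectors are in boldface. We drop the index $i$ when discussing one buyer, and write $g(t+)$ and $g(t-)$ for one-sided limits. All mechanisms and strategies are measurable.

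\subsection{Auction Preliminaries}

There are $n$ buyers with independent per-unit valuations $v_i\sim F_i$. Each $F_i$ is atomless with support $[\ell_i,h_i]$, where $0\le \ell_i<h_i<\infty$. No density is needed.

The seller picks an \emph{alternative} $o$ from a finite set $\Omega$. It costs $c(o)\in\mathbb{R}$ and gives each buyer $i$ a possibly random number of units $X_i\in\{0,\dots,m\}$, with mean $y_i(o)$. One alternative is \emph{null}: it allocates nothing and costs nothing. Let $Y_i=\max_o y_i(o)$. The $m$-unit setting of~\cite{BOT26} is a special case with deterministic alternatives. Random alternatives arise, for instance, when slots are assigned and the units are clicks.

An auction maps bids $b_i\in[\ell_i,h_i]$ to a lottery over alternatives and to payments $P_i\ge0$. Payments may depend on the realized units and may be spread over time. The seller's payoff is
\[
\E\Big[\sum_i\big(\omega(v_i)X_i+\rho P_i\big)-c(o)\Big],
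\]
where $\omega$ is nondecreasing. The objective is \emph{revenue-aligned} if $\rho\ge0$ and \emph{consumer-aligned} if $\rho<0$. It is \emph{profit} if $\omega\equiv0$ and $\rho=1$.

\subsection{Constrained Buyers}

As in~\cite{BOT26}, a constraint specifies whether type $v$ can place bid $b$ and \emph{accept} the resulting distribution $S$ of their own outcome. If so, their utility is $\E_S[vX-P]$, and otherwise it is $-\infty$. Whatever a type can accept with some bid, they can accept with a truthful bid. The constraint is \emph{monotone} if every pair $(S,b)$ acceptable to a type is acceptable to all higher types.

Each auction comes with a pure Bayes--Nash equilibrium, not necessarily truthful, in which every type has nonnegative utility. Optimality is among all such auctions. We write $x(v)$, $p(v)$ and $U(v)=vx(v)-p(v)$ for the interim allocation, payment and utility of type $v$ in equilibrium. The auction is \emph{truthful} if the equilibrium is. It is \emph{monotone} if each $x_i$ agrees almost everywhere (a.e.) with a nondecreasing function.

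\subsection{Capacities and Downsizable Constraints}

For a distribution $\mu$ on $\{0,\dots,m\}$, let $|\mu|$ be its mean.

\begin{definition}[Capacity]\label{def:cap}
A constraint has \emph{capacity} $C$ if $C(v,\mu)\in[0,v|\mu|]$ is continuous and the following holds for all $p\in[0,v|\mu|]$. Type $v$ can truthfully accept some outcome distribution with $X\sim\mu$ and $\E[P]=p$ if and only if $p\le C(v,\mu)$. We require that this distribution can be chosen measurably in $(v,\mu,p)$. The \emph{rent floor} is $R(v,\mu)=v|\mu|-C(v,\mu)$.
\end{definition}

\textbf{Throughout, all constraints are monotone and have a capacity.} Then $C$ is nondecreasing in $v$. We call it \emph{strict} if it is strictly increasing in $v$ whenever $|\mu|>0$.

\begin{definition}[Downsizability]
A constraint is \emph{downsizable} if $|\mu'|\le|\mu|$ implies $R(v,\mu')\le R(v,\mu)$.
\end{definition}

In this case $C$ and $R$ depend on $\mu$ only through $y=|\mu|$. We write $C(v,y)$ and $R(v,y)$, and the condition reads
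\begin{equation}\label{eq:down}
C(v,y)-C(v,y')\le v(y-y')\qquad\text{for }y'\le y.
\end{equation}
We say that type $v$ can \emph{afford} the pair $(y,p)$ if $p\le C(v,y)$.

A capacity is \emph{concave} if, for each $v$, it is a concave nondecreasing function of $y=|\mu|$. This implies downsizability, because $R(v,\cdot)$ is then convex, nonnegative and zero at $0$.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Constraint & $C(v,y)$ & Strict?\\
\midrule
Any UM constraint & $vy$ & yes\\
RoI target $P\le\kappa vX$, ex post or in expectation & $\kappa vy$ & yes\\
Budget $P\le B(v)$, ex post or in expectation & $\min\{vy,B(v)\}$ & if $B$ strictly increases\\
Budget, and RoI target in expectation & $\min\{\kappa vy,B(v)\}$ & if $B$ strictly increases\\
Budget and RoI target, both ex post, $m=1$ & $y\min\{\kappa v,B(v)\}$ & if $B$ strictly increases\\
\bottomrule
\end{tabular}
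\caption{Concave capacities. Here $0<\kappa\le1$, and $B\ge0$ is continuous and nondecreasing.}\label{tab:examples}
\end{table}

A constraint is \emph{uncapped}~\cite{BOT26} if a truthful buyer can accept every one-shot outcome with $P\le vX$ almost surely. Examples are no-overbidding, ex-post individual rationality (IR) and stagewise IR. In Table~\ref{tab:examples}, the third and fourth rows are realized by a constant payment, and the others by a payment proportional to $X$. Adding a monotone bid constraint that permits truthful bids does not change the capacity.

\section{Technical Overview}\label{sec:overview}

Under a downsizable constraint, every equilibrium satisfies
\begin{equation}\label{eq:relax}
U(v)\ge R(v,x(v))\qquad\text{and}\qquad U(v)\ge U(z)+(v-z)x(z)\quad\text{for }z\le v.
\end{equation}
The first inequality holds because $v$ accepts their own outcome, and the second because $v$ can imitate $z$. For monotone $x$ we identify the least solution $U_x$ of these inequalities. Ironing then bounds the payoff of every auction by that of a monotone allocation rule with utilities $U_x$.

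It remains to rule out overbidding. A type $z$ can envy a higher type only if the cap binds for some type above $z$. Downsizability then shows that the envied outcome costs at least that type's capacity, so under a strict capacity $z$ cannot afford it.

When the capacity is not strict, $z$ may be able to afford it. Here we use duality. For concave capacities, $\E[U_x]$ is a maximum of affine functions of $x$, and each of them defines virtual values. A minimax theorem selects the right ones. These reduce the competition faced by one buyer to a convex cost, which lets us show that pooling the envious types loses no profit.

\section{Revenue-Aligned Objectives}\label{sec:rev}

In this section all constraints are downsizable.

\subsection{Capped Myerson Payments}

A \emph{curve} is a nondecreasing right-continuous function $x:[\ell,h]\to[0,m]$ with $x(h)=x(h-)$. Whenever we modify a curve, we reset its value at $h$ accordingly.

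\begin{definition}
For a curve $x$, let
\[
U_x(v)=\max_{\ell\le z\le v}\Big\{R(z,x(z))+\int_z^v x(t)\,dt\Big\}.
\]
A maximizer $z$ is an \emph{anchor} of $v$. The \emph{capped Myerson payment} is
\begin{equation}\label{eq:pay}
p_x(v)=vx(v)-U_x(v)=\min_{\ell\le z\le v}\Big\{C(z,x(z))+\int_{(z,v]}t\,dx(t)\Big\},
\end{equation}
and $\Rev(x)=\E[p_x(v)]$.
\end{definition}

Anchors exist because $z\mapsto R(z,x(z))$ is upper semicontinuous. The second equality in~\eqref{eq:pay} is integration by parts.

An \emph{allocation rule} $\alpha$ maps valuation profiles to lotteries over $\Omega$. Let $\cost(\alpha)$ be its expected cost. The rule is \emph{monotone} if each buyer's interim allocation agrees a.e.\ with a curve $x_i$. For monotone rules, define
\[
\Val(\alpha)=\sum_i\big(\E[\omega(v_i)x_i(v_i)]+\rho\,\Rev_i(x_i)\big)-\cost(\alpha),
\qquad V^*=\sup_{\alpha\text{ monotone}}\Val(\alpha).
\]

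\begin{theorem}\label{thm:main}
Let the constraints be monotone and downsizable, and let $\rho\ge0$. Assume that
\begin{enumerate}[label=(\alph*)]
\item all capacities are strict, or
\item all capacities are concave and the objective is profit.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The optimal payoff is $V^*$, and a truthful monotone auction attains it.
\item If $\rho>0$ or $\omega$ is strictly increasing, every optimal auction is monotone.
\item If $\rho>0$, every optimal auction satisfies $p_i=p_{x_i}$ a.e., where $x_i$ is the curve of buyer $i$.
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. We start with basic properties of the payments.

\begin{lemma}\label{lem:basic}
Let $x$ be a curve and $p=p_x$.
\begin{enumerate}[label=(\roman*)]
\item $0\le p(v)\le C(v,x(v))$. If $r$ anchors $v$, then $p(r)=C(r,x(r))$ and $p(v)\ge p(t)+t(x(v)-x(t))$ for all $t\in[r,v]$.
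\item If $t\le v$, then $U_x(v)\ge vx(t)-p(t)$. If also $x(t)=x(v)$, then $p(t)=p(v)$.
\item $p$ is right-continuous, and is left-continuous at $h$. If $x'\le x$ is a curve, then $U_{x'}\le U_x$. If the capacity is concave, then $\Rev$ is concave.
\item If curves $x^k$ converge to $x$ a.e., then $\Rev(x^k)\to\Rev(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bounds follow from~\eqref{eq:pay}. An anchor $r$ of $v$ also anchors every $t\in[r,v]$. Hence $p(r)=C(r,x(r))$ and $p(v)-p(t)=\int_{(t,v]}s\,dx(s)$.

(ii) Splitting the minimum in~\eqref{eq:pay} at $t$ gives
\begin{equation}\label{eq:rec}
p(v)=\min\Big\{p(t)+\int_{(t,v]}s\,dx(s),\ \min_{t\le z\le v}\Big(C(z,x(z))+\int_{(z,v]}s\,dx(s)\Big)\Big\}.
\end{equation}
So $p(v)\le p(t)+v(x(v)-x(t))$. If $x(t)=x(v)$, the integrals vanish and $C(z,x(z))\ge C(t,x(t))\ge p(t)$.

(iii) The function $U_x(v)-\int_\ell^v x$ is the running maximum of $R(z,x(z))-\int_\ell^z x$, and inherits the stated continuity from it. The other claims hold because $R(z,\cdot)$ is nondecreasing, and is convex when the capacity is concave.

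(iv) By monotonicity, $x^k\to x$ at every continuity point of $x$ in $(\ell,h)$. Let $v$ be such a point. If $z_k\to z\le v$, right-continuity gives $\limsup x^k(z_k)\le x(z)$. Applying this to subsequences of anchors shows $\limsup U_{x^k}(v)\le U_x(v)$. Conversely, each $z<v$ is a limit from the right of continuity points, so $\liminf U_{x^k}(v)\ge U_x(v)$. Bounded convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:compact}
For every $\rho\in\mathbb{R}$, some monotone rule attains $V^*$. Among such rules, some rule minimizes $\sum_i\E[x_i(v_i)^2]$.
\end{lemma}

\begin{proof}
Allocation rules form a closed, bounded, convex subset of $L^2$, which is weakly sequentially compact. Together with Helly's selection theorem, this shows that any sequence of monotone rules has a subsequence that converges weakly to a rule $\alpha$ and whose curves converge a.e.\ to curves $x_i$. Interim allocations and cost are continuous linear functions of the rule. Hence $\alpha$ is monotone with curves $x_i$, and the costs converge to $\cost(\alpha)$. Both $\Val$ and $\sum_i\E[x_i^2]$ converge along the subsequence, the former by Lemma~\ref{lem:basic}(iv).
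\end{proof}

\subsection{Ironing and Payment Bounds}

Given any interim allocation $x$, let $T(q)=\int_0^q x(F^{-1}(r))\,dr$, and let $\bar T$ be the greatest convex minorant of $T$ on $[0,1]$. The \emph{ironed curve} is $\bar x(v)=\bar T'(F(v))$, using right derivatives. A type $e$ is a \emph{contact point} if $T(F(e))=\bar T(F(e))$. Contact points form a closed set containing $\ell$ and $h$, and $\bar x=x$ a.e.\ on this set. On each complementary interval $(e,e')$, and also at $e$, the curve $\bar x$ equals the $F$-average of $x$ over $(e,e')$.

\begin{lemma}\label{lem:iron}
Suppose $(x,U)$ satisfies~\eqref{eq:relax}.
\begin{enumerate}[label=(\roman*)]
\item $U_{\bar x}\le U$ a.e.
\item $\E[w\bar x]\ge\E[wx]$ for every nondecreasing $w:[\ell,h]\to\mathbb{R}$. If $w$ is strictly increasing, equality holds only when $x=\bar x$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:relax}, $U$ is nondecreasing. Let $e<h$ be a contact point and $q=F(e)$. For small $\delta>0$,
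\[
T(q+\delta)-T(q)\ge\bar T(q+\delta)-\bar T(q)\ge\delta\,\bar x(e).
\]
So there are types $s_k>e$ with $s_k\to e$ and $x(s_k)\ge\bar x(e)$. Apply~\eqref{eq:relax} at $s_k$, use downsizability, and let $k\to\infty$. This gives
\begin{equation}\label{eq:contact}
U(e+)\ge R(e,\bar x(e)),\qquad U(t+)\ge U(e+)+(t-e)\bar x(e)\quad\text{for }e\le t<h.
\end{equation}

For $t<h$, let $e_t$ be the largest contact point at most $t$, so that $\bar x(e_t)=\bar x(t)$. Define
\[
W(t)=U(e_t+)+(t-e_t)\bar x(t).
\]
By~\eqref{eq:contact}, $W(t)\le U(t+)$. Since $C$ is nondecreasing in the type, \eqref{eq:contact} also gives
\[
W(t)\ge t\bar x(t)-C(e_t,\bar x(t))\ge R(t,\bar x(t)).
\]
For $s<t<h$, \eqref{eq:contact} and $\bar x(t)\ge\bar x(s)$ yield
\[
W(t)\ge U(e_s+)+(e_t-e_s)\bar x(s)+(t-e_t)\bar x(s)=W(s)+(t-s)\bar x(s).
\]
Summing over fine partitions of $[z,v]$, we get
\[
W(v)\ge W(z)+\int_z^v\bar x\ge R(z,\bar x(z))+\int_z^v\bar x\qquad\text{for }z\le v<h.
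\]
Thus $U_{\bar x}(v)\le W(v)\le U(v+)$, and $U(v+)=U(v)$ outside a countable set.

(ii) Integration by parts gives $\E[w(\bar x-x)]=\int (T-\bar T)(F(t))\,dw(t)$. The integrand is continuous and nonnegative, and it vanishes identically only if $x=\bar x$ a.e.
\end{proof}

\subsection{Truthful Implementation}

A \emph{truthful menu} assigns to each type $v$, measurably, a pair $(x(v),p(v))\in[0,Y]\times\mathbb{R}_{\ge0}$. This pair must be affordable for $v$, and must maximize $v$'s utility among the pairs in the menu that $v$ can afford.

\begin{lemma}\label{lem:impl}
Suppose each buyer has a truthful menu $(x_i,p_i)$, and some rule $\alpha$ has interim allocations equal to $x_i$ a.e. Then some truthful auction has interim rules exactly $(x_i,p_i)$ and expected cost $\cost(\alpha)$.
\end{lemma}

\begin{proof}
Let $N_i$ be the null set of reports on which $\alpha$ disagrees with $x_i$. If no buyer $i$ reports in $N_i$, run $\alpha$. If exactly one does, mix the null alternative with one attaining $Y_i$, so that this buyer's expected allocation is $x_i(b_i)$. Otherwise choose the null alternative. Every report $b$ of buyer $i$ now yields a distribution of units $\mu$ with mean $x_i(b)$, and the expected cost is unchanged.

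By Definition~\ref{def:cap}, type $b$ can truthfully accept some $S_b$ with $X\sim\mu$ and expected payment $p_i(b)$. Draw the buyer's outcome from $S_b$, conditioned on the realized number of units. Truthful bidding is then acceptable and gives nonnegative utility. If type $v$ can accept $S_b$ and gets nonnegative utility from it, then $v$ can afford $(x_i(b),p_i(b))$. So this deviation is not profitable.
\end{proof}

\begin{lemma}\label{lem:over}
Let $x$ be a curve, $p=p_x$, and $z<v$.
\begin{enumerate}[label=(\roman*)]
\item If $v$ has an anchor $r\le z$, then $zx(v)-p(v)\le U_x(z)$.
\item If $v$ has an anchor $r>z$ and $z$ can afford $(x(v),p(v))$, then $x(r)=x(v)$ and $C(z,x(r))=C(r,x(r))=p(r)=p(v)$.
\end{enumerate}
Consequently, if the capacity is strict, $(x,p_x)$ is a truthful menu.
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:basic}(i) with $t=z$. For (ii), let $\Delta=x(v)-x(r)\ge0$. Using~\eqref{eq:down}, affordability and Lemma~\ref{lem:basic}(i),
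\[
C(r,x(r))\ge C(z,x(r))\ge C(z,x(v))-z\Delta\ge p(v)-z\Delta\ge C(r,x(r))+(r-z)\Delta .
\]
Hence $\Delta=0$ and all the inequalities are tight.

Under a strict capacity, case (ii) forces $x(v)=0$, so the deviation earns nothing. The remaining requirements of a truthful menu are in Lemma~\ref{lem:basic}(i) and (ii).
\end{proof}

\subsection{The Ironed-Virtual-Welfare Maximizer}\label{sec:dual}

In this subsection capacities are concave, and $\rho$ may have either sign unless stated otherwise.

A \emph{certificate} for a buyer is a distribution $\gamma$ of tuples $(v,z,a,d)$ such that $v\sim F$ and, almost surely,
\[
z\in[\ell,v],\qquad a\in[0,h],\qquad d\in[0,hm],\qquad ay-d\le R(z,y)\ \text{ for all }y\in[0,m].
\]
It proposes an anchor $z$ for each type, and a linear lower bound on the rent floor at that anchor. Certificates form a convex set that is compact under weak convergence. For a curve $x$, let
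\begin{align*}
\Lambda(x,\gamma)&=\E_\gamma\Big[ax(z)-d+\int_z^v x\Big],\\
\Phi_\gamma(x)&=\E\big[(\omega(v)+\rho v)x(v)\big]-\rho\,\E_\gamma\Big[ax(z)+\int_z^v x\Big].
\end{align*}

\paragraph{Virtual values.}
The linear functional $\Phi_\gamma$ has its own analogue of the revenue curve, $J(t)=\Phi_\gamma(\ind_{[t,h]})$. This function is bounded and left-continuous, with $J(h)=0$ and
\[
J(t+)-J(t)=\rho\,\E_\gamma[a\ind\{z=t\}].
\]
Let $J^*(t)=\max\{J(t),J(t+)\}$ for $t<h$, and $J^*(h)=0$. Then $J^*$ is upper semicontinuous. So the least concave majorant $\hat J$ of $J^*\circ F^{-1}$ is continuous, agrees with it at $0$ and $1$, and is affine on each component of the open set where the two differ. The \emph{ironed virtual value} of $\gamma$ is
\[
\psi(v)=-\hat J'(F(v)),
\]
using right derivatives. It is nondecreasing, finite on $(\ell,h)$, and integrable.

For a profile $\bg=(\gamma_1,\dots,\gamma_n)$ of certificates, write $\bar d_i=\E_{\gamma_i}[d]$ and define
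\begin{align*}
D(\bg)&=\E_{\bv}\Big[\max_{o\in\Omega}\Big(\sum_i\psi_i(v_i)y_i(o)-c(o)\Big)\Big]+\rho\sum_i\bar d_i,\\
L(\alpha,\bg)&=\sum_i\big(\Phi_{\gamma_i}(x_i)+\rho\bar d_i\big)-\cost(\alpha)
=\Val(\alpha)+\rho\sum_i\big(\E[U_{x_i}]-\Lambda(x_i,\gamma_i)\big).
\end{align*}
Let $\alpha^{\bg}$ be the rule that picks a maximizing alternative in $D$, breaking ties by a fixed order.

\begin{lemma}\label{lem:cert}
For every curve $x$ and all certificates:
\begin{enumerate}[label=(\roman*)]
\item $\E[U_x]=\max_\gamma\Lambda(x,\gamma)$.
\item $\Phi_\gamma(x)\le\E[\psi x]$.
\item $\sup_{\alpha\text{ monotone}}L(\alpha,\bg)=D(\bg)$. If $J_i=J_i^*$ for all $i$, and in particular if $\rho\le0$, then $\alpha^{\bg}$ attains the supremum.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integrand of $\Lambda$ is at most $U_x(v)$. For equality, let $z$ be the largest anchor of $v$, which is nondecreasing in $v$. Let $ay-d$ be the tangent to $R(z,\cdot)$ at $x(z)$, using the right derivative, or the left one if $x(z)=m$. Since $C(z,\cdot)$ and $R(z,\cdot)$ are nondecreasing, $a\in[0,z]$. Also $d\in[0,hm]$, since $R\ge0$ and $R(z,0)=0$.

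(ii) Write $x=\int\ind_{[t,h]}\,dx(t)$, where the measure $dx$ lives on $[\ell,h)$ and has mass $x(\ell)$ at $\ell$. By Fubini's theorem,
\begin{equation}\label{eq:ironJ}
\Phi_\gamma(x)=\int J\,dx\le\int J^*\,dx\le\int\hat J(F(t))\,dx(t)=\E[\psi x].
\end{equation}

(iii) Part (ii) gives $L\le D$. The rule $\alpha^{\bg}$ depends on $v_i$ only through $\psi_i(v_i)$. Comparing the maximizers at two values of $\psi_i$ shows that $y_i(\alpha^{\bg}(\bv))$ is nondecreasing in $v_i$. Its curve $x_i$ is constant on each open interval where $\hat J_i\circ F_i>J_i^*$. So the last inequality in~\eqref{eq:ironJ} is tight for $x_i$. This settles the case $J_i=J_i^*$.

Now let $\rho>0$, so that $J_i^*(t)=J_i(t+)$. Define $\alpha^\delta$ as follows. If every quantile $F_j(v_j)$ exceeds $\delta$, run $\alpha^{\bg}$ on the quantiles $F_j(v_j)-\delta$. Otherwise choose the null alternative. This rule is monotone, and its cost tends to $\cost(\alpha^{\bg})$ as $\delta\to0$. Its $i$-th curve $x_i^\delta$ is uniformly within $nm\delta$ of the curve obtained by shifting $x_i$ to the right by $\delta$ in quantile space and padding with zero. Since $\Phi_{\gamma_i}$ is Lipschitz in the supremum norm,
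\[
\Phi_{\gamma_i}(x_i^\delta)=\int_{\{F_i(t)<1-\delta\}}J_i\big(F_i^{-1}(F_i(t)+\delta)\big)\,dx_i(t)+O(\delta)\longrightarrow\int J_i^*\,dx_i=\E[\psi_ix_i].
\]
Hence $L(\alpha^\delta,\bg)\to D(\bg)$.
\end{proof}

\begin{theorem}\label{thm:dual}
If capacities are concave and $\rho\ge0$, then $V^*=\min_{\bg}D(\bg)$. For any minimizer $\bg$, every monotone rule of value $V^*$ almost surely picks an alternative maximizing $\sum_i\psi_i(v_i)y_i(o)-c(o)$.
\end{theorem}

\begin{proof}
We use Fan's minimax theorem~\cite{Fan53} in the following form. Let $A$ be a convex set and $\Gamma$ a compact convex subset of a Hausdorff topological vector space. If $L:A\times\Gamma\to\mathbb{R}$ is affine in each argument and lower semicontinuous in the second, then $\sup_A\min_\Gamma L=\min_\Gamma\sup_A L$.

Take $A$ to be the monotone rules and $\Gamma$ the certificate profiles. The integrand of $\Lambda$ is bounded and upper semicontinuous, because $a\ge0$ and curves are upper semicontinuous. So $L(\alpha,\cdot)$ is lower semicontinuous. By Lemma~\ref{lem:cert}, $\min_{\bg}L(\alpha,\bg)=\Val(\alpha)$ and $\sup_\alpha L(\alpha,\bg)=D(\bg)$. This proves the first claim. For the second, if $\Val(\alpha)=D(\bg)$ then every inequality in
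\[
\Val(\alpha)\le L(\alpha,\bg)\le\sum_i\big(\E[\psi_ix_i]+\rho\bar d_i\big)-\cost(\alpha)\le D(\bg)
\]
is tight.
\end{proof}

\begin{remark}[Uncapped constraints]\label{rem:um}
For UM constraints $R\equiv0$, so $\ell$ anchors every type and $p_x$ is Myerson's payment. The certificate with $z=\ell$ and $a=d=0$ is tight for every curve, so it minimizes $D$. It has $J(t)=\int_t^h\omega\,dF+\rho\,t(1-F(t))$, which is continuous. Thus $\alpha^{\bg}$ has value $V^*$. This is the ex-post monotone ironed-virtual-welfare maximizer of~\cite{BOT26}, which Myerson's ex-post payments implement in dominant strategies.
\end{remark}

With caps, ties must be broken with care, as the next example shows.

\begin{example}
Consider revenue from one item, with $n$ buyers uniform on $[0,1]$ and an RoI target $\kappa\in[1-1/n,1)$, $\kappa>0$. Let $\theta=1-\kappa/2$. The certificate $z=\theta v$, $a=(1-\kappa)z$, $d=0$ has $\psi=0$ below $\theta$ and $\psi(v)=2v-1$ above $\theta$, with no ironing. Serve the highest bidder, with value $v$, with probability $\min\{1,(v/\theta)^{1/(1-\kappa)-n}\}$. This maximizes virtual welfare. The function $R(z,x(z))-\int_0^z x$ vanishes on $[0,\theta]$ and is nonincreasing afterwards, so $\theta v$ anchors $v$. Hence $\Val=D$ and the rule is optimal. For $n=1$ this is the auction of~\cite{LBZW23}.
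\end{example}

\subsection{Capacities That Are Not Strict}\label{sec:flat}

\begin{lemma}\label{lem:flat}
Let capacities be concave and the objective be profit. Among monotone rules of value $V^*$, let $\alpha$ minimize $\sum_i\E[x_i^2]$. Then each $(x_i,p_{x_i})$ becomes a truthful menu after a change on a countable set of types.
\end{lemma}

\begin{proof}
Fix buyer $i$, and write $x=x_i$, $p=p_x$ and $U=U_x$.

\paragraph{Step 1: Reduction to one buyer.}
We find a continuous concave $H:[0,Y]\to\mathbb{R}$ such that
\begin{equation}\label{eq:single}
x\text{ maximizes }\Rev(\tilde x)+\E[H(\tilde x(v))]\text{ over all curves }\tilde x\le Y.
\end{equation}
Let $\bg$ minimize $D$, and set
\[
Q(\lambda)=\E_{\bv_{-i}}\Big[\max_o\Big(\lambda y_i(o)+\sum_{j\ne i}\psi_j(v_j)y_j(o)-c(o)\Big)\Big],\qquad
H(y)=\inf_{\lambda\in\mathbb{R}}\big(Q(\lambda)-\lambda y\big).
\]
Any random choice of $o$, depending on $\bv_{-i}$, with $\E[y_i(o)]=y$ satisfies
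\begin{equation}\label{eq:H}
\E\Big[\sum_{j\ne i}\psi_j(v_j)y_j(o)-c(o)\Big]\le H(y).
\end{equation}
So $H$ is finite on $[0,Y]$. It is concave and upper semicontinuous, hence continuous there.

Lemma~\ref{lem:cert} gives $\Rev_j(\tilde x)\le\E[\psi_j\tilde x]+\bar d_j$ for every buyer $j$ and curve $\tilde x$. Taking $j=i$,
\[
\Rev(\tilde x)+\E[H(\tilde x)]\le\E[Q(\psi_i(v_i))]+\bar d_i=V^*-\sum_{j\ne i}\bar d_j .
\]
Taking $j\ne i$ and applying~\eqref{eq:H} to $\alpha$, conditionally on $v_i$,
\[
V^*=\Val(\alpha)\le\Rev(x)+\E[H(x)]+\sum_{j\ne i}\bar d_j .
\]
Together these prove~\eqref{eq:single}.

\paragraph{Step 2: The net profit $\pi(v)=p(v)+H(x(v))$ is nondecreasing.}
For $t<t'$, lower $x$ to $x(t)$ on $[t,t')$. By Lemma~\ref{lem:basic}(ii) and (iii), the types in $[t,t')$ now pay $p(t)$, and the other types below $h$ pay no less than before. So~\eqref{eq:single} gives
\begin{equation}\label{eq:avg}
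\int_t^{t'}(\pi(s)-\pi(t))\,dF(s)\ge0 .
\end{equation}
Suppose $\pi(t_0)>\theta>\pi(t_1)$ with $t_0<t_1<h$. By right-continuity, $\pi<\theta$ on $[t_1,t']$ for some $t'>t_1$. Let $t^*=\sup\{t\le t_1:\pi(t)\ge\theta\}$. Applying~\eqref{eq:avg} along types $t\to t^*$ with $\pi(t)\ge\theta$ gives $\int_{t^*}^{t'}(\pi-\theta)\,dF\ge0$. This is impossible, as $\pi<\theta$ on $(t^*,t']$. Left-continuity extends monotonicity to $h$.

\paragraph{Step 3: Pooling.}
Call $z<w$ a \emph{flat pair} if
\[
C(z,x(w))=C(w,x(w))=p(w)\qquad\text{and}\qquad zx(w)-p(w)\ge U(z).
\]
Let $w^+=\sup\{s:x(s)=x(w)\}$. We claim that $x$ is then constant on $I=[z,w^+)$.

Let $x^+$ and $x^-$ be the curves obtained by replacing $x$ on $I$ by $x(w)$ and by $x(z)$, respectively. Since $R(z,x(w))=zx(w)-p(w)\ge U(z)$, type $z$ anchors itself under $x^+$ and pays $p(w)$. By Lemma~\ref{lem:basic}(ii), so does every type in $I\cup\{w\}$ pay $p(w)$. Payments below $z$ are unchanged, and by~\eqref{eq:rec} so are payments above $w$. Thus~\eqref{eq:single} gives $\int_I(\pi(w)-\pi)\,dF\le0$.

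On the other hand, $\pi\le\pi(w)$ on $[z,w]$ by Step 2, and $\pi=\pi(w)$ on $[w,w^+)$. By right-continuity, $\pi=\pi(w)$ on all of $I$. So on $I\cup\{w\}$ the payment $p=\pi(w)-H(x)$ is a \emph{convex} function of the allocation.

Write the $F$-average of $x$ on $I$ as $\lambda x(w)+(1-\lambda)x(z)$ with $\lambda\in[0,1]$, and let $\tilde x=\lambda x^++(1-\lambda)x^-$. By concavity of $\Rev$, and then by the convexity just shown,
\[
\Rev(\tilde x)-\Rev(x)\ge\int_I\big(\lambda p(w)+(1-\lambda)p(z)-p(s)\big)\,dF(s)\ge0 .
\]
Now replace each report of buyer $i$ in $I$ by a fresh draw from $F$ conditioned on $I$, and run $\alpha$. This gives buyer $i$ the curve $\tilde x$ and preserves the other curves and the cost. The new rule therefore also has value $V^*$. By the choice of $\alpha$, $x$ is a.e.\ constant on $I$, and by right-continuity it is constant there.

\paragraph{Step 4: Repairing the menu.}
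Call $v$ \emph{exposed} if some $z<v$ can afford $(x(v),p(v))$ and strictly prefers it to their own pair. Then $x(z)<x(v)$, by Lemma~\ref{lem:basic}(ii). By Lemma~\ref{lem:over}, $v$ has an anchor $r>z$ with the same pair as $v$, and $z<r$ is a flat pair. Since $x(z)<x(r)$, Step 3 forces $r^+=r$, and hence $r=v$. We conclude that:
\begin{itemize}
\item $x$ is constant on $[z,v)$, and $v$ is the only type with allocation $x(v)$;
\item $v$ anchors itself, and $p(v)=C(z,x(v))\le zx(v)$.
\end{itemize}
In particular, exposed types are jumps of $x$, so there are countably many.

Give each exposed $v$ the pair $(x(z),p(z))$ instead. Type $z$ is not exposed, as it shares its allocation with other types. So the new menu contains only original pairs of unexposed types. Unexposed types have no profitable affordable deviation, by Lemma~\ref{lem:basic}(ii) and the definition of exposure.

An exposed $v$ can afford the new pair and gets utility $U(v-)$ from it. By Lemma~\ref{lem:basic}(ii), no lower type's original pair is better. Finally, suppose $v$ could afford the original pair of some $b>v$, and note that $x(b)>x(v)>0$. Since $v$ anchors itself, \eqref{eq:rec} shows that $b$ has an anchor $r\ge v$.
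\begin{itemize}
\item If $r=v$, then $p(b)\ge p(v)+v(x(b)-x(v))$. But concavity gives
\[
C(v,x(b))\le p(v)\,x(b)/x(v)\le p(v)+z(x(b)-x(v))<p(b).
\]
\item If $r>v$, Lemma~\ref{lem:over}(ii) gives $C(v,x(r))=C(r,x(r))=p(r)$. Then $vx(r)-p(r)=R(v,x(r))\ge R(v,x(v))=U(v)$, so $v<r$ is a flat pair. By Step 3, $x$ is constant on $[v,r)$, although $v$ is the only type with allocation $x(v)$.
\end{itemize}
Both cases are contradictions, so the new menu is truthful.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Take any auction, with equilibrium rules $(x_i,U_i)$. Let $\alpha$ be the allocation rule that it induces on valuations. Independently for each buyer, whenever their type lies in a component of the complement of their contact set, replace it by a fresh draw from $F_i$ conditioned on that component. Then run $\alpha$.

This resampling preserves the product distribution. So the resulting rule $\bar\alpha$ has the same cost as $\alpha$, and it is monotone with curves $\bar x_i$. Therefore $\Val(\bar\alpha)$ exceeds the auction's payoff by
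\begin{equation}\label{eq:gap}
\sum_i\E\big[(\omega(v_i)+\rho v_i)(\bar x_i-x_i)\big]+\rho\sum_i\E\big[U_i-U_{\bar x_i}\big].
\end{equation}
Every term is nonnegative by Lemma~\ref{lem:iron}, so no auction earns more than $V^*$.

Now take the rule given by Lemma~\ref{lem:compact}. Its menus $(x_i,p_{x_i})$ are truthful in case (a), by Lemma~\ref{lem:over}. In case (b) they are truthful after a change on a null set, by Lemma~\ref{lem:flat}. Lemma~\ref{lem:impl} gives a truthful monotone auction with payoff $V^*$. This proves item 1.

In an optimal auction, every term of~\eqref{eq:gap} vanishes. Under the hypothesis of item 2, $\omega(v)+\rho v$ is strictly increasing, so $x_i=\bar x_i$ a.e. If $\rho>0$, then also $U_i=U_{\bar x_i}$ a.e., which is item 3.
\end{proof}

\section{The Limits of the Theory}\label{sec:limits}

\subsection{Downsizability Is Necessary}

\begin{theorem}\label{thm:nec}
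Consider a monotone constraint with a strict capacity, defined for all valuations in a nondegenerate interval $V$. The following are equivalent.
\begin{enumerate}
\item The constraint is downsizable.
\item Every revenue-aligned setting whose buyers have this constraint, with supports in $V$, has a monotone optimal auction.
\end{enumerate}
If item 1 fails, then monotone auctions are bounded away from optimal in some setting with one uniformly distributed buyer.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that item 1 implies item 2. Conversely, suppose $|\mu'|\le|\mu|$ and $R(z,\mu')>R(z,\mu)$. Then $|\mu'|>0$. By continuity we may assume $|\mu'|<|\mu|$ and $z<\sup V$.

\paragraph{The setting.}
Choose $s>z$ so close to $z$ that $g(\nu)=C(z,\nu)-s|\nu|$ satisfies $g(\mu)>g(\mu')$. Let $\nu^*$ maximize $g$ over mixtures of $\mu$ and $\mu'$, and let $g^*=g(\nu^*)\le0$. Note that $\nu^*\ne\mu'$.

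The buyer is uniform on $[z,u]\subseteq V$, where $z<u<s$. Let $\rho=1$ and $\omega\equiv\omega_0$. Besides the null alternative there are two others, which give $\mu$ and $\mu'$. The alternative that gives $\nu$ costs $(\omega_0+s)|\nu|-M$. We fix $M\ge0$ below, and then take $\omega_0\ge0$ large enough that costs are nonnegative. If type $v$ receives the null alternative with probability $q(v)$, the seller's payoff is
\[
M+\E[N(v)-Mq(v)],\qquad\text{where }N(v)=p(v)-sx(v)\le0 .
\]

\paragraph{A good auction.}
Move $\nu^*$ slightly toward $\mu'$ to get $\nu'$, with $\Delta=|\nu^*|-|\nu'|>0$. Let $p^*=C(z,\nu^*)$ and $p'=p^*-u\Delta$. Then
\[
p'-s|\nu'|=g^*+(s-u)\Delta>g(\nu'),
\]
so $p'>0$. By strictness and continuity, $p'\le C((z+u)/2,\nu')$ when the move is small enough.

Let $S^*$ realize $(\nu^*,p^*)$ and be acceptable to type $z$. Let $S'$ realize $(\nu',p')$ and be acceptable to type $(z+u)/2$. Give report $b$ the outcome $S'$ if type $b$ can truthfully accept it, and $S^*$ otherwise. All types can accept $S^*$, get nonnegative utility from it, and weakly prefer $S'$. A type that is given $S^*$ cannot accept $S'$ with any bid. So the auction is truthful. At least half the types get $S'$, so its payoff is at least $M+g^*+2\eta$, where $\eta=(s-u)\Delta/4$.

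\paragraph{Monotone auctions.}
By uniform continuity there are $t\in(z,u]$ and $\beta>0$ with the following property. If $v\le t$ and $\nu$ comes from a lottery with probability at most $\beta$ on the null alternative, then $C(v,\nu)-s|\nu|\le g^*+\eta$. Set $M=|g^*|/(\beta F(t))$.

Consider a monotone auction. For $v'<v$ outside a null set, the downward incentive constraint gives
\[
p(v)-p(v')\le v(x(v)-x(v'))\le s(x(v)-x(v')).
\]
So $N$ is nonincreasing, and $Z=\{v:N(v)>g^*+\eta\}$ is an initial interval, up to null sets. Hence $\Pr[Z\cap[z,t]]\ge F(t)\Pr[Z]$. On $Z\cap[z,t]$ we must have $q>\beta$. Since $N\le0$,
\[
\E[N-Mq]\le g^*+\eta+|g^*|\Pr[Z]-M\beta F(t)\Pr[Z]=g^*+\eta .
\]
Every monotone auction therefore loses at least $\eta$.
\end{proof}

\begin{example}[Failure in the setting of~\cite{BOT26}]
Let $m=2$. The buyer is ex-post IR, and in addition cannot pay more than $v/2$ when receiving exactly one unit. This constraint is monotone with a strict capacity, and $R(v,\mu)=\frac v2\Pr_\mu[X=1]$. Apply the construction with $z>0$, and with $\mu$ and $\mu'$ the point masses on $2$ and $1$. The result is an ordinary two-unit auction with a nondecreasing cost, in which monotone auctions are strictly suboptimal.
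\end{example}

\subsection{Strictness Cannot Be Dropped for Welfare}

\begin{example}\label{ex:flat}
There is one item, the objective is welfare, and two buyers have values uniform on $[0,1]$. Each has budget zero and can bid at most twice their value (a bid constraint taken from~\cite{BOT26}). The capacity $C\equiv0$ is concave but not strict.

In a truthful auction all interim payments vanish, so $x_i(v)\ge x_i(b)$ whenever $b\le\min\{2v,1\}$. Thus $x_i$ is constant on $(0,1]$, and welfare is at most $1/2$. Now give the item to the highest bidder for free, with random tie-breaking. Bidding $\min\{2v,1\}$ is an equilibrium, with welfare $\frac34\cdot\frac34+\frac14\cdot\frac13=\frac{31}{48}$. So no truthful auction is optimal.
\end{example}

\section{Consumer-Aligned Objectives}\label{sec:cons}

When $\rho<0$, the capacity no longer determines the optimal payoff. Ex-post IR buyers and unconstrained buyers have the same capacity but different optimal consumer surplus~\cite[Section 1]{BOT26}. We therefore fix the constraint.

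A downsizable constraint is an \emph{expectation constraint} if type $v$ can accept, with any bid, every outcome distribution with $\E[P]\le C(v,\E[X])$. Examples are RoI targets and budgets that hold in expectation, and their combination.

\begin{theorem}\label{thm:cons}
Let $\rho<0$. Suppose each buyer has $\ell_i=0$ and an expectation constraint with a strict concave capacity. Then every auction is monotone and charges capped Myerson payments a.e. The optimal payoff is $\max_{\bg}D(\bg)$. For any maximizer $\bg$, it is attained by a truthful auction whose allocation rule is a.e.\ equal to $\alpha^{\bg}$.
\end{theorem}

\begin{proof}
Fix an auction and a buyer.

\paragraph{Monotonicity.}
Suppose $z<v$ and $\Delta=x(z)-x(v)>0$. By~\eqref{eq:relax} and~\eqref{eq:down},
\[
p(v)\le p(z)-v\Delta<p(z)-z\Delta\le C(z,x(v)).
\]
So $z$ can imitate $v$ and strictly gains, a contradiction. Thus $x$ is nondecreasing, and $\bar x(v)=x(v+)\ge x(v)$ for $v<h$.

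\paragraph{Payments.}
Lemma~\ref{lem:iron} gives $U\ge U_{\bar x}$ a.e. For the reverse inequality, fix $v<h$ and $\eta>0$. Put
\[
G(s)=U(s)-\int_0^s x,\qquad K=U_{\bar x}(v)-\int_0^v x\ge0 .
\]
Choose $\delta\in(0,\eta]$ so that changing the type by at most $\delta$ changes $C$ by at most $\eta$. Take a partition $0=s_0<\dots<s_N=v$ of mesh at most $\delta$. Since $G(0)=0$, there is a last index $k$ with $G(s_k)\le K+\eta$. For $j>k$,
\[
C(s_j,x(s_j))-p(s_j)=U(s_j)-R(s_j,x(s_j))\ge G(s_j)-K>\eta .
\]
So $s_{j-1}$ can imitate $s_j$, and the equilibrium condition gives
\[
G(s_j)-G(s_{j-1})\le\delta\big(x(s_j)-x(s_{j-1})\big).
\]
Summing, $G(v)\le K+\eta+\delta m$. Letting $\eta\to0$ gives $U(v)\le U_{\bar x}(v)$.

\paragraph{Optimality.}
Every auction thus earns $\Val(\alpha)$ for a monotone rule $\alpha$. By Lemmas~\ref{lem:impl} and~\ref{lem:over}, every monotone rule is implemented a.e.\ by a truthful auction that earns its value. Since $\rho<0$, Lemma~\ref{lem:cert}(i) gives $\Val(\alpha)=\max_{\bg}L(\alpha,\bg)$. By Lemmas~\ref{lem:compact} and~\ref{lem:cert}(iii),
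\[
V^*=\max_\alpha\max_{\bg}L(\alpha,\bg)=\max_{\bg}D(\bg).
\]
For a maximizer $\bg$, we have $\Val(\alpha^{\bg})\ge L(\alpha^{\bg},\bg)=D(\bg)=V^*$.
\end{proof}

A fixed budget alone needs no new theory. Acceptability then does not depend on the type, so Myerson's lemma applies as usual.

\section{Conclusion and Future Research Directions}\label{sec:concl}

Truthfulness, monotonicity and uniqueness of payments survive at the optimum when payments are capped. For strict capacities, downsizability marks exactly where monotonicity ends.

Three questions remain. First, some natural constraints are not downsizable, such as ex-post IR combined with an ex-post budget over several units. What structure do their optimal auctions have? Second, our auctions are Bayesian incentive compatible. How much is lost under caps by requiring dominant strategies? Third, Theorem~\ref{thm:cons} does not cover an RoI target combined with a fixed budget, and we do not know the optimal auction for consumer surplus in that case.

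\begin{thebibliography}{99}\small

\bibitem{BOT26} B.~Berzack, R.~Oshman and I.~Talgam-Cohen. Optimal auction design for constrained buyers. arXiv:2606.30776, 2026.

\bibitem{CDW16} Y.~Cai, N.~R. Devanur and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. \emph{STOC}, 2016.

\bibitem{Cel06} G.~Celik. Mechanism design with weaker incentive compatibility constraints. \emph{Games and Economic Behavior} 56, 2006.

\bibitem{CG00} Y.-K. Che and I.~Gale. The optimal mechanism for selling to a budget-constrained buyer. \emph{Journal of Economic Theory} 92, 2000.

\bibitem{DDW15} C.~Daskalakis, N.~R. Devanur and S.~M. Weinberg. Revenue maximization and ex-post budget constraints. \emph{EC}, 2015.

\bibitem{Fan53} K.~Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 1953.

\bibitem{GLP21} N.~Golrezaei, I.~Lobel and R.~Paes Leme. Auction design for ROI-constrained buyers. \emph{WWW}, 2021.

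\bibitem{HL15} J.~D. Hartline and B.~Lucier. Non-optimal mechanism design. \emph{American Economic Review} 105, 2015.

\bibitem{KS25} D.~Kr\"ahmer and R.~Strausz. Unidirectional incentive compatibility. \emph{Journal of Economic Theory} 228, 2025.

\bibitem{LR96} J.-J. Laffont and J.~Robert. Optimal auction with financially constrained buyers. \emph{Economics Letters} 52, 1996.

\bibitem{LBZW23} H.~Lv, X.~Bei, Z.~Zheng and F.~Wu. Auction design for bidders with ex post ROI constraints. arXiv:2310.02064, 2023.

\bibitem{Mas00} E.~Maskin. Auctions, development, and privatization: Efficient auctions with liquidity-constrained buyers. \emph{European Economic Review} 44, 2000.

\bibitem{MM87} S.~Matthews and J.~Moore. Monopoly provision of quality and warranties: An exploration in the theory of multidimensional screening. \emph{Econometrica} 55, 1987.

\bibitem{Moo84} J.~Moore. Global incentive constraints in auction design. \emph{Econometrica} 52, 1984.

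\bibitem{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6, 1981.

\bibitem{PV14} M.~M. Pai and R.~Vohra. Optimal auctions with financially constrained buyers. \emph{Journal of Economic Theory} 150, 2014.

\bibitem{Yan21} F.~Yang. Costly multidimensional screening. arXiv:2109.00487, 2021.

\bibitem{Yan26} F.~Yang. Screening frontiers. arXiv:2602.20087, 2026.

\bibitem{Yoo26} K.~Yoon. On the sufficiency of unidirectional incentive compatibility in auctions. arXiv:2606.03051, 2026.

\bibitem{ZYW26} Z.~Zhuang, Q.~Yu, Y.~Wang, K.~Wang and Z.~Wang. Auction design with ROI-constrained bidders: Truthfulness and revenue maximization. arXiv:2609.16522, 2026.

\end{thebibliography}
\end{document}
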